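\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Bayes}{\mathrm{Bayes}}
\DeclareMathOperator{\tr}{tr}
\def\<{\langle}
\def\>{\rangle}

\title{The generalization error of max-margin classifiers in any dimension:\\
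Finite-sample predictions and a criterion for benign overfitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montanari, Ruan, Sohn and Yan computed the limiting margin and test error of the Euclidean max-margin classifier trained on $n$ Gaussian feature vectors in dimension $p$. Their theorem requires $p/n$ to converge and the covariance to have a regular limiting spectrum, and it gives no rate.

We prove a finite-sample theorem for every dimension, every covariance and every norm defining the margin, with constants that depend only on the level of label noise. The prediction for the test error is accurate to order $n^{-1/2}$ in the original setting and for power-law spectra. It is accurate to order $n^{-1/4}+\sqrt p/n$ uniformly over all covariances and norms. When $p\asymp n^2$ the test error can fail to concentrate; for the Euclidean norm we determine its asymptotic law with no upper bound on $p$. As a consequence, we obtain an explicit necessary and sufficient condition for benign overfitting, for arbitrary sequences of covariances and signals.
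\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

On separable data, gradient descent for the logistic loss selects the direction with the largest Euclidean margin \cite{Soudry}. Boosting plays a similar role for the $\ell_1$ margin (see \cite{LS}). Both are instances of the problem
\begin{equation}\label{eq:MM}
\kappa_n=\max\Big\{\min_{i\le n}y_i\<\theta,x_i\>:\ \|\theta\|_\circ\le1\Big\},
\end{equation}
where $\|\cdot\|_\circ$ is a norm on $\R^p$. We call the data \emph{separable} if $\kappa_n>0$, and then write $\hat\theta$ for a maximizer. We consider i.i.d.\ data with
\begin{equation}\label{eq:model}
x_i\sim\mathsf N(0,\Sigma),\qquad \P(y_i=+1\mid x_i)=1-\P(y_i=-1\mid x_i)=f(\<\theta_*,x_i\>).
\end{equation}

For the Euclidean norm, Montanari, Ruan, Sohn and Yan \cite{MRSY} found the separability threshold and the limits of the margin, the test error and the coordinate distribution of $\hat\theta$. They assume that $p/n$ converges, that the eigenvalues of $\Sigma$ are bounded and have a bounded inverse moment, and that the joint empirical law of eigenvalues and signal coefficients converges.

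These hypotheses exclude the decaying spectra of kernel methods. They also exclude consistency: as shown in \cite{MRSY}, the excess error is at least of order $n/p$, so it cannot vanish in the proportional regime. For ridge regression, Cheng and Montanari \cite{CM} removed the corresponding restrictions by working with the closed form of the estimator. Our aim is to remove them for \eqref{eq:MM}, which has no closed form.

\subsection{Overview of results}

Throughout, $p\ge2$, $\Sigma\succ0$, and $f:\R\to[0,1]$ is measurable. We absorb the signal strength into $f$, so that $\<\theta_*,\Sigma\theta_*\>=1$. Let $T=y_1\<\theta_*,x_1\>$, and let $Z\sim\mathsf N(0,1)$ be independent of $T$. The main theorem has a single hypothesis, which says that the labels are noisy.

\begin{assumption}\label{ass}
For some $\nu>0$, we have $\P(T<0)\ge\nu$ and $\P(T>0)\ge\nu$.
\end{assumption}

We write $|\cdot|$ for the Euclidean norm and work in whitened coordinates:
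\[
\beta=\Sigma^{1/2}\theta,\qquad w=\Sigma^{1/2}\theta_*,\qquad \beta_\perp=\beta-\<w,\beta\>w,\qquad N(\beta)=\|\Sigma^{-1/2}\beta\|_\circ .
\]
The test error of $\theta$ depends only on the angle $\phi=\phi(\beta)\in[0,\pi]$ between $\beta$ and the unit vector $w$. It equals
\[
\Err(\phi)=\P(T\cos\phi+Z\sin\phi\le0).
\]
We set $\hat\phi=\phi(\Sigma^{1/2}\hat\theta)$ and $\Err_n=\Err(\hat\phi)$. Our results are as follows.

\begin{description}
\item[Finite-sample characterization.] Three scalar equations, written at the given $n$ and $p$, predict the margin, the test error and every Lipschitz statistic of the classifier. Theorem~\ref{thm:main} bounds the errors of these predictions, with constants depending only on $\nu$. The bound for the margin is multiplicative. In the setting of \cite{MRSY} the rate is $n^{-1/2}$, which is optimal for the angle $\hat\phi$.

\item[The range of deterministic predictions.] Above the separability threshold, the test error concentrates for every norm and covariance if $p=o(n^2)$. This range is sharp (Example~\ref{ex:random}). For the Euclidean norm, Theorem~\ref{thm:law} gives the asymptotic law of the test error however large $p$ is.

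\item[Benign overfitting.] The Euclidean max-margin classifier is consistent if and only if an explicit function of $(n,\Sigma,\theta_*)$ tends to zero (Theorem~\ref{thm:benign}). Under a mild further condition, we find the excess error up to a factor $1+o(1)$.

\item[Method.] The usual way of locating a minimizer with Gordon's inequality gives accuracy $n^{-1/4}$. We compare expected optimal values instead. The leading fluctuations then average out, and the accuracy improves to $n^{-1/2}$.
\end{description}

Section~\ref{sec:benign} presents the application to benign overfitting and Section~\ref{sec:related} discusses earlier work. The general results are stated in Section~\ref{sec:main}, and the main theorem is proved in Section~\ref{sec:proofs}. The appendices contain the remaining proofs.

\section{A criterion for benign overfitting}\label{sec:benign}

In this section the norm is Euclidean. The link $f$ is fixed and nondecreasing, with $f(0)=1/2$ and $f'(0)>0$. Then Assumption~\ref{ass} holds, $\E T>0$, and the Bayes error is $\Bayes=\Err(0)$.

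Let $(\lambda_j,v_j)$ be the eigenpairs of $\Sigma$, and put $w_j=\<v_j,w\>$, so that $\sum_jw_j^2=1$. For $\lambda>0$ define
\begin{equation}\label{eq:E}
s_j=\frac{\lambda_j}{\lambda_j+\lambda},\qquad \bar s=\sum_jw_j^2s_j,\qquad
\cE(\lambda)=\frac1{\bar s^2}\Big\{\sum_jw_j^2(s_j-\bar s)^2+\frac1n\sum_js_j^2\Big\}.
\end{equation}
If $p>n$, let $\lambda_*$ solve $\sum_js_j=n$, and let $\cE_n$ and $\bar s_n$ be the values of $\cE$ and $\bar s$ at $\lambda_*$. If $p\le n$, put $\cE_n=\infty$.

\begin{theorem}\label{thm:benign}
Let $(p_n,\Sigma_n,\theta_{*,n})$ be an arbitrary sequence of instances.
\begin{enumerate}
\item[$(a)$] The following are equivalent:
\begin{enumerate}
\item[$(i)$] the data are separable with probability tending to one, and $\Err_n\to\Bayes$ in probability;
\item[$(ii)$] $\cE_n\to0$.
\end{enumerate}
\item[$(b)$] Suppose that $\cE_n\to0$ and $n\bar s_n^2\cE_n\to\infty$. Then, with $\phi_*$ as in Definition~\ref{def:pred},
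\[
\Err_n-\Bayes=(1+o_P(1))\,\frac{f'(0)}{\sqrt{2\pi}}\,\phi_*^2 .
\]
For large $n$, the ratio $\phi_*^2/\cE_n$ lies between two positive constants that depend only on $f$.
\end{enumerate}
\end{theorem}

The second condition in $(b)$ is automatic when $p=o(n^2)$, because $\sum_js_j^2\ge n^2/p$. The proof is in Appendix~\ref{app:benign}.

The sufficient conditions of \cite{MRSY} ask, as in regression, that the signal suffer almost no shrinkage. Theorem~\ref{thm:benign} shows that the shrinkage only has to be uniform across the signal: the bias term in \eqref{eq:E} is the relative variance of the factors $s_j$ under the weights $w_j^2$.

\begin{example}
Let $p=\lceil n^{3/2}\rceil$ and $\Sigma=\mathrm{diag}(n^{-1/8},\,2n^{-1/8},\,n^{-1/2}I_{p-2})$, so that $\lambda_*\to1$. If $w=e_1$ or $w=e_2$, the excess error is of exact order $n^{-1/4}$, although $\bar s_n\to0$. Consistency under such strong shrinkage was discovered in \cite{Muthu}. If $w=(e_1+e_2)/\sqrt2$, then $\cE_n\to1/9$ and the classifier is inconsistent.
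\end{example}

\section{Further related work}\label{sec:related}

\paragraph{Proportional asymptotics.}
Gardner \cite{Gardner} predicted the maximum margin for random labels and isotropic features, and Shcherbina and Tirozzi \cite{ST} proved her formula. Cand\`es and Sur \cite{CS} found the separability threshold for logistic labels. Besides \cite{MRSY}, limits of the test error were obtained in \cite{DKT} for isotropic features, in \cite{LS} for $\ell_q$ margins with $1\le q\le2$, and in \cite{SAH} for general convex potentials with isotropic features. The proximal form of our equations is of the type found in these papers. Universality beyond Gaussian features is proved in \cite{MRSS}. All of these works take $p\asymp n$. We do not address non-Gaussian features or noiseless labels.

\paragraph{Beyond proportional asymptotics.}
Muthukumar et al.\ \cite{Muthu} analyze a bilevel covariance with a one-sparse signal, in a regime where all samples are support vectors (see also \cite{HMX}). Liu and Xia \cite{LX} give a consistency criterion for the least squares interpolator of binary labels, for one-sparse signals and under a regularity condition. The quantity \eqref{eq:E} extends the squared ratio of `contamination' to `survival' used in \cite{Muthu,LX}.

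For the max-margin classifier with noisy labels, Shamir \cite{Shamir} and Zhou et al.\ \cite{ZKSSS} give sufficient conditions for consistency. The latter paper also proves sharp finite-sample generalization bounds for the squared hinge loss. Tight rates for the $\ell_1$ margin with isotropic features are obtained in \cite{SDY}. Mixture models, which differ from \eqref{eq:model}, are studied in \cite{CL,HVZ}. We know of no earlier two-sided prediction for the error of \eqref{eq:MM}, or consistency criterion, that covers all covariances and signals in the model \eqref{eq:model}.

\paragraph{Gaussian comparison.}
We use Gordon's inequality \cite{Gordon} and its combination with convex duality \cite{Stojnic,TOH}. Finite-sample analyses of the Lasso by this method \cite{MM,CMW} turn deviations of the optimal value into deviations of the minimizer, at the cost of a square root. Comparison of expected values goes back to \cite{Gordon}, and perturbing an objective to locate its minimizer is a standard device. What we add is a two-sided comparison that is accurate to order $1/n$, uniformly in the dimension and the norm.

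\section{Main results}\label{sec:main}

From now on, $C$ and the constants implicit in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $\nu$, unless stated otherwise.

\subsection{Introducing the finite-sample predictions}

Let $U=(1,-T,-Z)$. Following \cite{MRSY}, define for $z=(z_0,z_1,z_2)\in\R^3$
\[
F(z)=\big(\E\<U,z\>_+^2\big)^{1/2},\qquad \psi_*=\min_{x\in\R}F(0,x,1)^2\le\tfrac12 .
\]
Our unknowns are a number $\tau>0$ and a \emph{unit} vector $z_*=(k,c_1,c_2)$ with $k,c_2>0$. Given these, put $r=\<U,z_*\>_+$ and
\begin{equation}\label{eq:par}
q=\P(r>0),\qquad \ell=\frac{\E r}{q},\qquad a=c_1+\frac{\E[Tr]}q,\qquad B=\frac{F(z_*)}q,\qquad b=\frac B{\sqrt n}.
\end{equation}
We also write $c=(c_1,c_2)$ and $\varrho=|c|=\sqrt{1-k^2}$. For $g\sim\mathsf N(0,I_p)$, let
\begin{equation}\label{eq:prox}
\beta^g=\arg\min_{\beta\in\R^p}\big\{|\beta-aw-bg|^2+\tau N(\beta)^2\big\}.
\end{equation}
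The equations are
\begin{equation}\label{eq:fp}
\E\<w,\beta^g\>=c_1,\qquad \E|\beta^g|^2=\varrho^2,\qquad \E\<g,\beta^g\>=\sqrt n\,F(z_*).
\end{equation}
They still make sense if $n$ is replaced in \eqref{eq:par} and \eqref{eq:fp} by a real number $m>0$. We then speak of a solution \emph{at $m$}.

\begin{proposition}\label{prop:fp}
If $p>\psi_*m$, there is exactly one solution $(z_*(m),\tau(m))$ at $m$. Moreover, if $m'\le m<p/\psi_*$, then
\[
|z_*(m)-z_*(m')|^2\lesssim1-\sqrt{m'/m}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:det}.

\begin{definition}\label{def:pred}
For $p>\psi_*n$, let $(z_*,\tau)$ be the solution at $n$. The predicted margin, angle and test error are
\[
\kappa_*=\sqrt{\tau k/\ell},\qquad \phi_*=\arccos(c_1/\varrho),\qquad \Err_*=\Err(\phi_*).
\]
\end{definition}

For the Euclidean norm, $\beta^g=S(aw+bg)$ with $S=\Sigma(\Sigma+\tau I)^{-1}$, and \eqref{eq:fp} becomes
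\begin{equation}\label{eq:fp2}
c_1=a\<w,Sw\>,\qquad \varrho^2=a^2|Sw|^2+b^2\tr S^2,\qquad \tr S=nq .
\end{equation}
Up to normalization, this is the system of \cite{MRSY} with the empirical spectral law in place of its limit.

\subsection{Main statement}

Let $A\in\R^{n\times p}$ have rows $A_i=y_i\Sigma^{-1/2}x_i$. For $u\in\R$ and $\beta\in\R^p$, set
\[
z(u,\beta)=\big(u,\<w,\beta\>,|\beta_\perp|\big).
\]
For separable data, let $\hat\beta$ be the positive multiple of $\Sigma^{1/2}\hat\theta$ for which $\hat z=z(\min_i\<A_i,\hat\beta\>,\hat\beta)$ is a unit vector. Two halfspaces at angle $\delta$ differ on a set of Gaussian measure $\delta/\pi$. Hence
\begin{equation}\label{eq:angle}
|\Err_n-\Err_*|\le|\hat\phi-\phi_*|/\pi\le|\hat z-z_*|/\varrho .
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} there is a constant $C=C(\nu)$ with the following property. Let $n$, $p$, $\Sigma$, $\theta_*$ and $\|\cdot\|_\circ$ be arbitrary, and let $1\le t\le\sqrt n/C$. Each statement below holds with probability at least $1-Ct^{-2}$, simultaneously for all maximizers $\hat\theta$.
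\begin{enumerate}
\item[$(a)$] If $\sqrt p\le\sqrt{\psi_*n}-Ct$, the data are not separable. If $\sqrt p\ge\sqrt{\psi_*n}+Ct$, they are separable and
\[
|\hat z-z_*|\le C\sqrt t\,n^{-1/4}.
\]
\end{enumerate}
In the remaining statements, assume that $p>\psi_*n$ and $t\le k^2\sqrt n/C$.
\begin{enumerate}
\item[$(b)$] The data are separable, and
\[
\Big|\frac{\kappa_n}{\kappa_*}-1\Big|\le\frac{Ct}{k\sqrt n}.
\]
\item[$(c)$] We have
\[
|\hat z-z_*|\le\frac{Ct}{k\sqrt n},\qquad |\Err_n-\Err_*|\le\frac{Ct}{k\varrho\sqrt n}.
\]
\item[$(d)$] For a fixed $1$-Lipschitz function $\varphi:\R^p\to\R$,
\[
\big|\varphi(\hat\beta)-\E\varphi(\beta^g)\big|\le\frac{Ct}{k^2\sqrt n}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:size}
Under the assumptions of \cite{MRSY}, with $\lim p/n>\psi_*$, both $k$ and $\varrho$ stay bounded away from zero. The same holds for the Euclidean norm when $\lambda_j=j^{-\alpha}$ with $\alpha>1$ fixed, for any $p\ge2n$ and any signal. Appendix~\ref{app:size} verifies both claims. In these cases $(b)$--$(d)$ hold with rate $n^{-1/2}$. Applied to averages over eigendirections, $(d)$ describes the coordinate distribution of $\hat\theta$.

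The rate for $\hat z$ cannot be improved. If $\Sigma=I$, $f\equiv1/2$, $p=n$ and the norm is Euclidean, then $\hat\theta$ is uniform on the sphere, so $\hat\phi$ fluctuates on the scale $n^{-1/2}$.
\end{remark}

\begin{remark}
The last equation in \eqref{eq:fp} and Cauchy--Schwarz give $\varrho\gtrsim\sqrt{n/p}$. Use $(a)$ when $k\le1/2$ and $(c)$ when $k>1/2$. Whenever $\sqrt p-\sqrt{\psi_*n}\to\infty$, this gives
\begin{equation}\label{eq:unif}
|\Err_n-\Err_*|=O_P\big(n^{-1/4}+\sqrt p/n\big),
\end{equation}
uniformly over all norms, covariances and signals.
\end{remark}

When $\varrho=O(n^{-1/2})$, Theorem~\ref{thm:main} does not determine the test error. The next result, proved in Appendix~\ref{app:law}, covers this case for the Euclidean norm.

\begin{theorem}\label{thm:law}
Let the norm be Euclidean, and fix $f$ satisfying Assumption~\ref{ass} with $\mu=\E T>0$. Along any sequence of instances with $\sqrt p-\sqrt{\psi_*n}\to\infty$, the vector $g$ can be coupled with the data so that
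\[
\hat\phi-\phi\big(S(aw+bg)\big)\to0\quad\text{in probability.}
\]
\end{theorem}

\begin{example}\label{ex:random}
Let $p=n^2+2$, $\Sigma=\mathrm{diag}(1,n^{-1/2},n^{-1}I_{n^2})$ and $w=e_2$. Since $q,B\asymp1$ and $|a|\lesssim1$ (Lemma~\ref{lem:F}), \eqref{eq:fp2} gives $\tau\asymp1$ and $\varrho=O(n^{-1/2})$. It follows that $q,B,\tau\to1$ and $a\to\mu$. By Theorem~\ref{thm:law}, $\tan\hat\phi$ converges in law to $\mu^{-1}\sqrt{1+Z^2/4}$. For links as in Section~\ref{sec:benign}, $\Err$ is strictly increasing by \eqref{eq:excess}, so the test error has a nondegenerate limit law. Thus no deterministic prediction is valid for all covariances beyond the range $p=o(n^2)$ of \eqref{eq:unif}.
\end{example}

\subsection{Proof technique}

Call $(u,\beta)$ \emph{feasible} if $A\beta\ge u\one$ coordinatewise. We construct a convex function $L$ whose feasible minimizers are multiples of max-margin classifiers. We also construct a function $\Omega\ge0$ that measures the squared distance from the prediction. If $V(\cdot)$ denotes the minimum over feasible points, then every minimizer of $L$ satisfies
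\[
\Omega\le V(L)-V(L-\Omega).
\]
Each of these two values fluctuates on the scale $n^{-1/2}$. Since their difference is nonnegative, however, it suffices to compare their expectations. We bound $\E V(L)$ from above using convex duality. We bound $\E V(L-\Omega)$ from below using the direction of Gordon's inequality that needs no convexity. The two bounds agree to order $1/(nk^2)$. All the curvature that the argument needs comes from functions of $z\in\R^3$, which is why the norm can be arbitrary.

\section{Proofs}\label{sec:proofs}

This section proves Theorem~\ref{thm:main}. We use the following properties of $F$, established in Appendix~\ref{app:det}. Let $\cH=\{z\in\R^3:z_0\ge0\}$.

\begin{lemma}\label{lem:F}
The function $F$ is convex, positively homogeneous, $C$-Lipschitz and even in $z_2$. On $\cH$ it satisfies $F(z)\asymp|z|$. For every unit vector $z_*=(k,c_1,c_2)\in\cH$:
\begin{enumerate}
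\item[$(i)$] $q,\ell,B\asymp1$ and $|a|\lesssim1$. On a ball $\cB$ of radius $1/C$ around $z_*$, we have $F\asymp1$ and $\nabla F$ is $C$-Lipschitz.
\item[$(ii)$] $B\nabla F(z_*)=(\ell,\,c_1-a,\,c_2)$.
\item[$(iii)$] The function $D(z)=F(z)-\<\nabla F(z_*),z\>$ satisfies $D(z)\gtrsim|z|\,\big|z/|z|-z_*\big|^2$ on $\cH\setminus\{0\}$.
\end{enumerate}
\end{lemma}

For a solution at $m$, put $\xi=aw+bg-\beta^g$. The optimality condition of \eqref{eq:prox} states that
\begin{equation}\label{eq:sub}
\<\xi,\beta\>\le\tau N(\beta^g)N(\beta)\quad\text{for all }\beta,\qquad \<\xi,\beta^g\>=\tau N(\beta^g)^2 .
\end{equation}
Take expectations and use \eqref{eq:fp}, Euler's identity and Lemma~\ref{lem:F}$(ii)$:
\begin{equation}\label{eq:EN}
\tau\,\E N(\beta^g)^2=ac_1+BF(z_*)-\varrho^2=k\ell .
\end{equation}

\paragraph{Step 1: Gaussian comparison, in probability and in expectation.}
We use Gordon's inequality in the following form, which follows from \cite[Theorem 1.1]{Gordon} by passing to finite nets (see also \cite{TOH}). Let $I,J$ be compact metric spaces. Let $i\mapsto v_i\in\R^d$, $j\mapsto v'_j\in\R^{d'}$ and $(i,j)\mapsto\chi_{ij}\in\R$ be continuous. Let $M,g,g',\gamma$ be independent, with i.i.d.\ standard normal entries, and put
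\[
X_{ij}=\<v_i,Mv'_j\>+\chi_{ij},\qquad Y_{ij}=|v'_j|\<g,v_i\>+|v_i|\<g',v'_j\>+\chi_{ij}.
\]
Then $\min_i\max_j\{X_{ij}+\gamma|v_i||v'_j|\}$ stochastically dominates $\min_i\max_jY_{ij}$.

Restricting to $\gamma\le0$ gives the familiar consequence
\begin{equation}\label{eq:Gprob}
\P\big(\min_i\max_jX_{ij}\le0\big)\le2\,\P\big(\min_i\max_jY_{ij}\le0\big),
\end{equation}
and likewise with $<0$ on both sides. We also need a way to remove $\gamma$ without losing the factor $2$. For $\varsigma\ge0$ and $\Lambda>0$, let $\Pi_j=\Lambda(|v'_j|-\varsigma)^2+1/(4\Lambda)$. Then
\[
\gamma|v'_j|-\Pi_j\le\gamma\varsigma+\frac{\gamma^2-1}{4\Lambda},
\]
and the right side has mean zero and does not depend on $j$. Apply Gordon's inequality with $\chi_{ij}-|v_i|\Pi_j$ in place of $\chi_{ij}$. Then move the expectation over $\gamma$ inside the minimum over $i$, which can only increase it. This gives
\begin{equation}\label{eq:Gexp}
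\E\min_i\max_jX_{ij}\ge\E\min_i\max_j\big\{Y_{ij}-|v_i|\Pi_j\big\}.
\end{equation}

Now let $T_i=\<A_i,w\>$. The vectors $(A_i)_\perp$ are standard Gaussian in $w^\perp$ and independent of $(T_i)$. Let $h\sim\mathsf N(0,I_n)$ and $g\sim\mathsf N(0,I_p)$ be independent of each other and of the data. Set $U_i=(1,-T_i,-h_i)$ and
\[
F_n(z)=\frac1{\sqrt n}\max_{\alpha\ge0,\,|\alpha|=1}\sum_{i=1}^n\alpha_i\<U_i,z\>,\qquad
\cG(u,\beta)=\sqrt n\,F_n(z(u,\beta))-\<g,\beta_\perp\>.
\]

\begin{lemma}\label{lem:G}
Let $K\subset\R\times\R^p$ be compact.
\begin{enumerate}
\item[$(i)$] $\P(K\text{ contains a feasible point})\le2\,\P(\min_K\cG\le0)$.
\item[$(ii)$] If $K$ is convex, $\P(K\text{ contains no feasible point})\le2\,\P(\min_K\cG>0)$.
\end{enumerate}
Suppose further that $(0,0)\in K$ and that $L$ is continuous. Let $V_K(L)$ be the minimum of $L$ over the feasible points of $K$.
\begin{enumerate}
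\item[$(iii)$] For every $b>0$, $\E V_K(L)\ge\E\min_K(L+b\,\cG)$.
\item[$(iv)$] If $K$ and $L$ are convex, $\varsigma\ge0$ and $\Pi(\beta)=\sqrt n(|\beta_\perp|-\varsigma)^2+1/(4\sqrt n)$, then
\[
\E V_K(L)\le\E\inf\big\{L(u,\beta):\ (u,\beta)\in K,\ \cG(u,\beta)+\Pi(\beta)\le0\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $(T_i)$ and consider $X=\<\alpha,u\one-A\beta\>$ for $\alpha\ge0$. Its counterpart in Gordon's inequality is
\[
Y=\sum_i\alpha_i\<U_i,z(u,\beta)\>-|\alpha|\<g,\beta_\perp\>.
\]
The maximum of $Y$ over $\alpha\ge0$ of a given length is $|\alpha|\,\cG(u,\beta)$.

The set $K$ contains a feasible point if and only if $\min_K\max_{|\alpha|=1}X\le0$. So \eqref{eq:Gprob} gives $(i)$. If $K$ is convex, the minimax theorem shows that it contains no feasible point if and only if $\min_{|\alpha|\le1}\max_K(-X)<0$. The same event for $Y$ implies $\min_K\cG>0$, which gives $(ii)$.

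For $(iii)$, note that $V_K(L)\ge\min_K\max_{|\alpha|=b}(L+X)$. Apply \eqref{eq:Gexp} with $\varsigma=b$ and let $\Lambda\to\infty$.

For $(iv)$, the minimax theorem and compactness show that $\max_{|\alpha|\le R}\min_K(L+X)$ increases to $V_K(L)$ as $R\to\infty$. Apply \eqref{eq:Gexp} to the negative of this quantity, with $\Lambda=\sqrt n$. Its expectation is then at most
\[
\E\max_{|\alpha|\le R}\min_K\big\{L+|\alpha|(\cG+\Pi)\big\}.
\]
Restrict the minimum to points with $\cG+\Pi\le0$ and let $R\to\infty$.
\end{proof}

\paragraph{Step 2: An identity for the auxiliary problem.}
Fix $m\in[n,4n]$ with $p>\psi_*m$, and consider the solution at $m$. Replacing $N$ by $\sqrt\tau N$ leaves $z_*$, $\beta^g$, $\hat\beta$ and $\kappa_n/\kappa_*$ unchanged. We may therefore assume $\tau=1$. Put
\[
\tilde c=\big(\<w,\beta^g\>,|\beta^g_\perp|\big),\qquad W=\<g,\beta_\perp^g\>/\sqrt m,\qquad N_g=N(\beta^g).
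\]
Let $J_n(z)=n^{-1}\sum_iU_i\<U_i,z\>_+$ and $\Xi=\sup_{|z|\le1}|J_n(z)-\E J_n(z)|$. We collect all fluctuations in the variable
\[
\zeta=\frac{1+|\<g,w\>|}{\sqrt n}+\Xi+|\tilde c-c|+|W-F(z_*)|+|N_g^2-k\ell|.
\]

\begin{lemma}\label{lem:noise}
The following hold.
\begin{enumerate}
\item[$(i)$] $\E\zeta^4\lesssim n^{-2}$.
\item[$(ii)$] $F_n-F$ is $C\Xi$-Lipschitz on $\cH$ and on $\cB$.
\item[$(iii)$] $|\E F_n(z_*)-F(z_*)|+|\E W-F(z_*)|\lesssim1/n$. Moreover, $\E\tilde c_1=c_1$ and $\E\tilde c_2\le c_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $\Xi$. Symmetrize the $j$th coordinate with random signs $\epsilon_i$. Apply the contraction principle \cite[Theorem 4.12]{LT} to the maps $s\mapsto\mathrm{sign}(U_{ij})s_+$, evaluated at $s=|U_{ij}|\<U_i,z\>$. Since $|T_i|$ is the modulus of a standard normal variable,
\[
\E\,\Xi^4\lesssim\sum_j\E\Big|\frac1n\sum_i\epsilon_i|U_{ij}|U_i\Big|^4\lesssim n^{-2}.
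\]

Put $H_n(z)=\<z,J_n(z)\>=n^{-1}\sum_i\<U_i,z\>_+^2$. Then $|H_n(z)-F(z)^2|\le\Xi|z|^2$, and $F_n=\sqrt{H_n}$ wherever $H_n>0$. Suppose that $\Xi$ is below a small constant. On $(\cH\cup\cB)\setminus\{0\}$ we then have $\nabla F_n=J_n/F_n$ and $\nabla F=\E J_n/F$, and these differ by at most $C\Xi$. Otherwise $\Xi\gtrsim1$. In that case $F$ and $F_n$ are both $C\Xi$-Lipschitz, because
\[
\frac1n\sum_i\<U_i,z\>^2=H_n(z)+H_n(-z)\lesssim\Xi|z|^2 .
\]
This proves $(ii)$. In both cases, at the point $z_*$,
\[
\Big|F_n-F-\frac{H_n-F^2}{2F}\Big|\lesssim\Xi^2 .
\]
Since $\E H_n=F^2$, this bounds the bias of $F_n(z_*)$.

Next let $v=aw+bg$ and $\sigma=\max\{\<v,\beta\>:|\beta|^2+N(\beta)^2\le1\}$. The vector $\beta^g$ maximizes $2\<v,\beta\>-|\beta|^2-N(\beta)^2$. By homogeneity, $\sigma^2=\<v,\beta^g\>=|\beta^g|^2+N_g^2$. Therefore
\begin{equation}\label{eq:sigma}
N_g^2=\sigma^2-|\tilde c|^2,\qquad BW=\sigma^2-(a+b\<g,w\>)\tilde c_1 .
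\end{equation}
The variable $\sigma$ is a $b$-Lipschitz function of $g$. So are $\tilde c_1$ and $\tilde c_2$, since proximal maps are $1$-Lipschitz. All three have bounded second moments, by \eqref{eq:EN}. Gaussian concentration and \eqref{eq:sigma} now show that $\tilde c$, $N_g^2$ and $W$ are within $Cn^{-1/2}$ of their means in $L^4$.

It remains to compute the means. We have $\E\tilde c_1=c_1$ and $\E N_g^2=k\ell$. By \eqref{eq:fp} and the Gaussian Poincar\'e inequality,
\[
c_2^2-(\E\tilde c_2)^2=\mathrm{Var}\,\tilde c_1+\mathrm{Var}\,\tilde c_2\in[0,2b^2],
\]
so $0\le c_2-\E\tilde c_2\le\sqrt2\,b$. Finally, $|\E W-F(z_*)|=|\E[\<g,w\>\tilde c_1]|/\sqrt m\le b/\sqrt m$.
\end{proof}

Write $z=z(u,\beta)$. By Lemma~\ref{lem:F}$(ii)$, $BF(z)=BD(z)+\ell u+(c_1-a)z_1+c_2z_2$. Substituting this in the definitions of $\xi$ and $\cG$ gives the identity
\begin{equation}\label{eq:key}
\<\xi,\beta\>-\ell u+b\,\cG(u,\beta)=BD(z)+\Delta(\beta)+\cR(z),
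\end{equation}
where
\begin{align*}
\Delta(\beta)&=|\beta^g_\perp||\beta_\perp|-\<\beta^g_\perp,\beta_\perp\>=\tfrac12|\beta-\beta^g|^2-\tfrac12|(z_1,z_2)-\tilde c|^2\ \ge0,\\
\cR(z)&=B\big(\sqrt{n/m}\,F_n(z)-F(z)\big)+b\<g,w\>z_1+\<c-\tilde c,(z_1,z_2)\>.
\end{align*}
The remainder $\cR$ vanishes at $0$. By Lemma~\ref{lem:noise}$(ii)$, it is Lipschitz on $\cH$ with constant $C(\zeta+1-\sqrt{n/m})$.

\paragraph{Step 3: An upper bound on the expected value.}
In Steps 3--5 we take $m=n$. Put $\bar u=k+\ell/2$ and
\[
L(u,\beta)=\tfrac12N(\beta)^2-\ell u+(u-k)^2,\qquad K=[0,\bar u]\times\{|\beta|\le2\}.
\]
We claim that
\begin{equation}\label{eq:upper}
\E V_K(L)\le-\frac{k\ell}2+\frac Cn .
\end{equation}
Points with $u<0$ have a larger value of $L$ than the feasible point $(0,0)$. We may thus enlarge the range of $u$ to $[-2\sqrt n,\bar u]$ without changing $V_K(L)$. We apply Lemma~\ref{lem:G}$(iv)$ to the enlarged set, with $\varsigma=c_2$.

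Define $\eta$ by
\[
\ell\eta=B\big(W-F_n(z_*)\big)-(c_1-a)(\tilde c_1-c_1)-c_2(\tilde c_2-c_2).
\]
By Lemma~\ref{lem:noise}, $|\eta|\lesssim\zeta$ and $\E\eta\ge-C/n$. Let $C_1$ be a large constant, and then let $\eps_0\le1/C_1$ be a small one.

On the event $\{\zeta\le\eps_0\}$, consider the point
\begin{equation}\label{eq:point}
(u^g,\beta^g),\qquad u^g=k+\eta-C_1\zeta^2 .
\end{equation}
Its triple $z=(u^g,\tilde c)$ satisfies $|z-z_*|\le C\zeta$, with $C$ independent of $C_1$. For small $\eps_0$ the point lies in the enlarged set and $z\in\cB$. Lemmas~\ref{lem:F} and \ref{lem:noise}$(ii)$ give
\[
BF_n(z)\le BF_n(z_*)+\<B\nabla F(z_*),z-z_*\>+C\zeta^2=BW-(\ell C_1-C)\zeta^2 .
\]
Also $\Pi(\beta^g)\le\sqrt n\,\zeta^2$. Hence $\cG+\Pi\le0$ at \eqref{eq:point} if $C_1$ is large enough.

On the event $\{\zeta>\eps_0\}$, use the point $(-2\sqrt n,0)$ instead. There $\cG=-2\sqrt n$, $\Pi\le2\sqrt n$ and $L\lesssim n\lesssim n\zeta^4$.

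In both cases the chosen point satisfies
\[
L\le\tfrac12N_g^2-k\ell-\ell\eta+C\zeta^2+Cn\zeta^4 .
\]
Taking expectations proves \eqref{eq:upper}.

\paragraph{Step 4: A matching lower bound, and parts $(c)$ and $(d)$.}
For $(u,\beta)\in K$ let $Q(z)=(u-k)^2+BD(z)$. Put $e=z-|z|z_*$. Since $|z|\lesssim1$ on $K$, Lemma~\ref{lem:F}$(iii)$ gives $D(z)\gtrsim|e|^2$. The first coordinate of $e$ gives $k\big||z|-1\big|\le|u-k|+|e|$. Therefore
\begin{equation}\label{eq:Q}
Q(z)\gtrsim k^2|z-z_*|^2 .
\end{equation}
By \eqref{eq:sub}, $\frac12N(\beta)^2\ge\<\xi,\beta\>-\frac12N_g^2$. Combining this with \eqref{eq:key} and then with \eqref{eq:Q}, we get on $K$
\begin{align*}
L+b\,\cG&\ge-\tfrac12N_g^2+\cR(z_*)+Q+\Delta-C\zeta|z-z_*|\\
&\ge-\tfrac12N_g^2+\cR(z_*)+\tfrac34Q+\Delta-C\zeta^2/k^2 .
\end{align*}

Let $\bar\varphi=\E\varphi(\beta^g)$. The second expression for $\Delta$ shows that
\[
(\varphi(\beta)-\bar\varphi)^2\lesssim\Delta(\beta)+|z-z_*|^2+\zeta^2+(\varphi(\beta^g)-\bar\varphi)^2 .
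\]
For a small constant $\eps_1>0$, define the deterministic function
\[
\Omega(u,\beta)=\tfrac12Q(z)+\eps_1k^2(\varphi(\beta)-\bar\varphi)^2 .
\]
The preceding bounds give, everywhere on $K$,
\[
L-\Omega+b\,\cG\ge-\tfrac12N_g^2+\cR(z_*)-C\zeta^2/k^2-C(\varphi(\beta^g)-\bar\varphi)^2 .
\]
Here $\E\cR(z_*)\ge-C/n$ by Lemma~\ref{lem:noise}$(iii)$, and $\mathrm{Var}\,\varphi(\beta^g)\le b^2$. Lemma~\ref{lem:G}$(iii)$ yields
\[
\E V_K(L-\Omega)\ge-\frac{k\ell}2-\frac C{nk^2}.
\]

Together with \eqref{eq:upper}, this shows that the nonnegative variable $V_K(L)-V_K(L-\Omega)$ has mean at most $C/(nk^2)$. By Markov's inequality, with probability at least $1-Ct^{-2}$, every feasible minimizer of $L$ in $K$ has $\Omega\le t^2/(nk^2)$. For such a minimizer,
\[
|u-k|+|e|\lesssim\frac t{k\sqrt n},\qquad |z-z_*|+|\varphi(\beta)-\bar\varphi|\lesssim\frac t{k^2\sqrt n}.
\]
Since $t\le k^2\sqrt n/C$, all these minimizers lie in the interior of $K$ and have $|z|\ge1/2$. In particular $u>0$, so the data are separable. By convexity, they are exactly the minimizers of $L$ over all feasible points.

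Let $(u,\beta)$ be one of them. Feasibility gives $N(\beta)\ge u/\kappa_n$. So for any maximizer $\hat\theta$ of \eqref{eq:MM}, the feasible point $(u,\,u\Sigma^{1/2}\hat\theta/\kappa_n)$ is a minimizer too. For this point, $\hat z=z/|z|$ and $\hat\beta=\beta/|z|$. Thus $|\hat z-z_*|\le2|e|$ and $|\hat\beta-\beta|\le|z-z_*|$. With \eqref{eq:angle}, this proves $(c)$ and $(d)$.

\paragraph{Step 5: Part $(b)$.}
Let $\eps=t/\sqrt n$, so that $\P(\zeta>\eps)\lesssim t^{-2}$. On $\{\zeta\le\eps\}$, the point \eqref{eq:point} has $\cG\le0$ and lies in the convex set
\[
\{|u-k|\le C\eps,\ N(\beta)^2\le k\ell+\eps\}.
\]
By Lemma~\ref{lem:G}$(ii)$, with probability at least $1-Ct^{-2}$,
\[
\kappa_n\ge\frac{k-C\eps}{\sqrt{k\ell+\eps}} .
\]

On $\{\zeta\le\eps\}$, \eqref{eq:sub} and \eqref{eq:key} also give
\[
b\,\cG\ge\ell u-\sqrt{k\ell+\eps}\,N(\beta)-C\eps\qquad\text{whenever }u\ge0,\ |z|=1 .
\]
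By Lemma~\ref{lem:G}$(i)$, with probability at least $1-Ct^{-2}$, no such point with $\sqrt{k\ell+\eps}\,N(\beta)\le\ell u-2C\eps$ is feasible. Apply this to $(\hat z_0,\hat\beta)$, for which $\hat z_0\ge k/2$ by $(c)$. We obtain
\[
\frac1{\kappa_n}=\frac{N(\hat\beta)}{\hat z_0}\ge\frac{\ell-4C\eps/k}{\sqrt{k\ell+\eps}} .
\]
Since $\kappa_*=\sqrt{k/\ell}$, the two bounds prove $(b)$.

\paragraph{Step 6: Part $(a)$.}
Again let $\eps=t/\sqrt n$. The bounds on $\Xi$ and on $F_n-F$ over $\cH$ in Lemma~\ref{lem:noise} do not involve a solution of \eqref{eq:fp}. With probability at least $1-Ct^{-2}$, we have $\Xi\le\eps$ and $|g|\le\sqrt p+t$. On this event, for $|\beta|=1$ and $z=z(0,\beta)$,
\[
\cG(0,\beta)\ge(\sqrt n-Ct)F(z)-(\sqrt p+t)z_2 .
\]
We have $F(z)\ge\sqrt{\psi_*}\,z_2$ and $F(z)\gtrsim1$. So the right side is positive if $\sqrt p\le\sqrt{\psi_*n}-C't$ with $C'$ large, and Lemma~\ref{lem:G}$(i)$ gives non-separability. For any $p$, the same bound with $t=\sqrt n/C'$ shows that, with probability at least $1-C/n$,
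\begin{equation}\label{eq:nec}
\sin\phi(\beta)\gtrsim\sqrt{n/(n+p)}\qquad\text{for every }\beta\ne0\text{ with }A\beta\ge0 .
\end{equation}

Now suppose that $\sqrt p\ge\sqrt{\psi_*n}+Ct$. We apply Step~2 with $m=n(1+C_2\eps)^2$, where $C_2$ is a large constant. If the constant $C$ of the theorem is large compared with $C_2$, then $m\le4n$ and $p>\psi_*m$. Below, $z_*$, $k$ and $\ell$ refer to the solution at $m$.

Put $u_1=k+\eps/\ell$. On $\{\zeta\le\eps\}$ we have $N_g^2\le\ell u_1$ and, for $C_2$ large,
\[
n^{-1/2}\cG(u_1,\beta^g)\le F(z_*)+C\eps-(1+C_2\eps)(F(z_*)-\eps)\le0 .
\]
Apply Lemma~\ref{lem:G}$(ii)$ to the set $\{u=u_1,\ N(\beta)^2\le\ell u_1\}$. With probability at least $1-Ct^{-2}$, we get $\kappa_n\ge\sqrt{u_1/\ell}>0$. In that case $(\hat z_0,\hat\beta)$ belongs to
\[
K_1=\big\{|z|=1,\ \sqrt{\ell u_1}\,N(\beta)\le\ell u\big\}.
\]

On $\{\zeta\le\eps\}$, every point of $K_1$ satisfies $\<\xi,\beta\>\le N_gN(\beta)\le\ell u$. By \eqref{eq:key}, $b\,\cG\ge BD(z)-C\eps$ on $K_1$. By Lemma~\ref{lem:F}$(iii)$, this is positive on $K_1\cap\{|z-z_*|^2\ge C'\eps\}$. Lemma~\ref{lem:G}$(i)$ therefore gives $|\hat z-z_*(m)|^2\lesssim\eps$ with probability at least $1-Ct^{-2}$. Finally, $|z_*(m)-z_*(n)|^2\lesssim\eps$ by Proposition~\ref{prop:fp}. This completes the proof of Theorem~\ref{thm:main}.\qed

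\appendix

\section{Properties of the deterministic problem}\label{app:det}

\subsection{Proof of Lemma~\ref{lem:F}}

Convexity, homogeneity, evenness and the Lipschitz bound follow from the definition. The density of $T$ is at most twice the standard normal density, hence at most $1$. So each of the events $T\ge\nu/2$ and $T\le-\nu/2$ has probability at least $\nu/2$. Choosing the signs of $T$ and $Z$ opposite to those of $z_1$ and $z_2$, we find $\delta=\delta(\nu)>0$ such that
\begin{equation}\label{eq:delta}
\P(\<U,z\>\ge\delta)\ge\delta\qquad\text{for all unit }z\in\cH .
\end{equation}
This gives $F\asymp|z|$ on $\cH$, and the bounds on $q,\ell,B,a$.

Where $F>0$, we have $\nabla F(z)=\E[U\<U,z\>_+]/F(z)$, and the numerator is $3$-Lipschitz. This completes $(i)$. Gaussian integration by parts gives $\E[Zr]=-c_2q$, and $(ii)$ follows.

For $(iii)$ we may assume $|z|=1$. Let $r'=\<U,z\>_+$ and $s=F(z)/F(z_*)\asymp1$. Then
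\[
D(z)\ge F(z)-\frac{\E[rr']}{F(z_*)}=\frac{\E(r'-sr)^2}{2F(z)} .
\]
For a unit vector $v$ and small $\eps$, we have $\P(|\<U,v\>|<\eps)\le C\sqrt\eps$. Indeed, if $\max(|v_1|,|v_2|)\ge\sqrt\eps$, this follows from the bounded densities of $T$ and $Z$. Otherwise the event forces $|T|+|Z|\ge1/(4\sqrt\eps)$.

By \eqref{eq:delta}, for a small constant $\eps$ the event
\[
\big\{r\ge\delta,\ |\<U,z-sz_*\>|\ge\eps|z-sz_*|\big\}
\]
therefore has probability at least $\delta/2$. On it, $|r'-sr|$ equals either $|\<U,z-sz_*\>|$ or $sr$. In both cases $|r'-sr|\gtrsim|z-sz_*|\ge\sqrt s\,|z-z_*|$.\qed

\subsection{Proof of Proposition~\ref{prop:fp}}

\paragraph{Existence.}
As in \cite{MRSY}, we obtain the equations as optimality conditions of a convex problem in $L^2$. For a square-integrable function $\beta=\beta(g)\in\R^p$, put $c_1=\E\<w,\beta\>$ and $c_2=(\E|\beta-c_1w|^2)^{1/2}$. Consider
\[
\text{minimize}\quad\tfrac12\E N(\beta)^2-k\qquad\text{subject to}\quad\sqrt m\,F(k,c_1,c_2)\le\E\<g,\beta\>
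\]
over $(k,\beta)$. The problem is convex, because $F$ is convex and nondecreasing in $z_2\ge0$.

Let $x$ attain the minimum defining $\psi_*$. Since $p>\psi_*m$, the function $\beta=xw+g/\sqrt p$ satisfies the constraint strictly for small $k>0$. Scaling this pair down shows that the optimal value is negative. The constraint implies $k-|c_1|\le F\le\sqrt{p/m}\,\|\beta\|_{L^2}$. So the sublevel sets are bounded, and a minimizer exists by weak compactness. At a minimizer $k>0$. Hence $\E\<g,\beta\>>0$, and so $c_2>0$.

The constraint function is thus differentiable at the minimizer, and Slater's condition provides a multiplier $s\ge0$. Stationarity in $k$ reads $s\sqrt m\,\partial_0F=1$. So $s>0$ and the constraint is active. Define $a,b$ from $(k,c_1,c_2)$ by \eqref{eq:par}, with $m$ in place of $n$. Lemma~\ref{lem:F}$(ii)$ extends to this triple by homogeneity. With it, stationarity in $\beta$ reads
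\[
\frac sb\,(aw+bg-\beta)\in\partial\big(\tfrac12N^2\big)(\beta)\quad\text{almost surely.}
\]
This is \eqref{eq:prox} with $\tau=b/s$. Dividing $(k,\beta)$ by $|(k,c_1,c_2)|$ gives a solution.

\paragraph{Uniqueness and stability.}
Take any two solutions, at $m$ and $m'$, and mark the second with primes. Label them so that $\kappa_*\le\kappa_*'$, where $\kappa_*=\sqrt{\tau k/\ell}$; for now, no order between $m$ and $m'$ is assumed. Let $\beta=\beta^g$, and let $\beta'$ be its counterpart built from the same $g$.

By \eqref{eq:EN}, $\E N(\beta)^2=(k/\kappa_*)^2$, and likewise for $\beta'$. So \eqref{eq:sub} and Cauchy--Schwarz give
\[
\E\<\xi,\beta'\>\le\ell k'\kappa_*/\kappa'_*\le\ell k' .
\]
On the other hand, $\E\<\beta,\beta'\>\le c_1c_1'+c_2c_2'$. Therefore
\begin{align*}
\E\<\xi,\beta'\>&\ge ac_1'+\sqrt{m'/m}\,BF(z_*')-c_1c_1'-c_2c_2'\\
&=\ell k'+BD(z_*')-\big(1-\sqrt{m'/m}\big)BF(z_*').
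\end{align*}
It follows that $m'\le m$ and $D(z_*')\lesssim1-\sqrt{m'/m}$. Lemma~\ref{lem:F}$(iii)$ gives the stability bound. If $m=m'$, then $z_*=z_*'$. The same two displays then force $\kappa_*=\kappa_*'$, and hence $\tau=\tau'$.\qed

\subsection{The claims of Remark~\ref{rem:size}}\label{app:size}

For the Euclidean norm, $\tau S\Sigma^{-1}S=S-S^2$. So \eqref{eq:EN} and \eqref{eq:fp2} give
\[
k\gtrsim\frac{\tr(S-S^2)}n,\qquad \varrho^2\gtrsim\frac{\tr S^2}n,\qquad n\lesssim\tr S\le n .
\]
If $\lambda_j=j^{-\alpha}$ with $\alpha>1$ and $p\ge2n$, the last relation forces $\tau\asymp n^{-\alpha}$. Both lower bounds are then of order one, with constants depending also on $\alpha$.

In \cite{MRSY}, $p/n\to\psi>\psi_*$, and the empirical law of $(\lambda_j,\sqrt p\,w_j)$ converges in $W_2$ to a law on $(0,\infty)\times\R$. Here $\varrho\gtrsim\sqrt{n/p}$ is bounded below. Suppose that $k\to0$ along a subsequence. Then $\tr(S-S^2)=o(p)$ while $\tr S$ is of order $p$, which forces $\tau\to0$. Hence $|Sw-w|\to0$, and both $\tr S/p$ and $\tr S^2/p$ tend to $1$. By \eqref{eq:fp2},
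\[
a-c_1\to0,\qquad q\to\psi,\qquad F(z_*)^2=q^2B^2=\psi c_2^2+o(1).
\]
A limit point $(0,c_1,c_2)$ therefore has $c_2>0$, $F^2=\psi c_2^2$ and $\partial_1F=0$. By convexity, the last condition gives $F^2=\psi_*c_2^2$, a contradiction.

\section{Proof of Theorem~\ref{thm:law}}\label{app:law}

Let $\bar A=A^\top\one/n$ and $\bar T=\<w,\bar A\>$. We couple $g$ with the data by setting $g_\perp=\sqrt n\,\bar A_\perp$ and taking $\<g,w\>$ independent of the data. Passing to subsequences, we may assume that $\sqrt n\varrho$ either diverges or stays bounded.

Suppose first that $\sqrt n\varrho\to\infty$. Then $|\hat z-z_*|=o_P(\varrho)$, by Theorem~\ref{thm:main}$(a)$ when $k\le1/2$ and by $(c)$ otherwise. Also $|\tilde c-c|=o_P(\varrho)$ by Lemma~\ref{lem:noise}. So both angles equal $\phi_*+o_P(1)$.

From now on $\varrho=O(n^{-1/2})$. We show that all samples are support vectors, as in \cite{Muthu,HMX}, and we split the spectrum as in \cite{BLLT}. Rescale $\Sigma$ so that $\tau=1$. Since $z_*\to(1,0,0)$, we have $q,B\to1$ and $a\to\mu>0$. By \eqref{eq:fp2},
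\[
\tr S=(1+o(1))n,\qquad |Sw|=O(\varrho),\qquad \tr S^2=O(n\varrho^2)=O(1).
\]
Consequently $|S\bar A|=O_P(\varrho)$, and
\[
S\bar A-\beta^g=(\bar T-a-b\<g,w\>)Sw+(1-B)Sg_\perp/\sqrt n=o_P(\varrho).
\]
The Carbery--Wright inequality \cite{CW}, applied to the quadratic polynomial $|\beta^g|^2$ of mean $\varrho^2$, gives $\P(|\beta^g|\le\eps\varrho)\le C\eps$. It therefore suffices to show that the minimizer of $N$ subject to $A\beta\ge\one$ equals $S\bar A+o_P(\varrho)$.

\paragraph{Splitting the spectrum.}
Let $\delta=n^{-1/10}$. The subscript $+$ denotes restriction to the eigenvectors with $\lambda_j>\delta$, and the subscript $-$ restriction to the others. The first block has dimension $d=O(n^{1/5})$ and may be empty. On the second, $S_-\preceq\Sigma_-\preceq(1+\delta)S_-$. Thus $\omega=\tr\Sigma_-/n\to1$. Write
\[
\Gamma=A_-\Sigma_-A_-^\top/n=\omega I+H .
\]
Up to the signs of its rows, $A$ is a standard Gaussian matrix. The usual operator norm bounds, from Bernstein's inequality and a net, give
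\[
\|H\|=O_P\big(\delta+\|\Sigma_-\|_F/\sqrt n\big)=o_P(1),\qquad \|A_+^\top A_+/n-I\|=o_P(1),
\]
\[
\|\Sigma_-A_-^\top\|=O_P\big(\delta\sqrt n+\|\Sigma_-\|_F\big)=o_P(\sqrt n).
\]
We claim that, in addition,
\begin{equation}\label{eq:H}
|H\one|=O_P(\sqrt n\varrho),\qquad \|H\one\|_\infty=o_P(1),\qquad |A_+^\top H\one|/n=o_P(\varrho).
\end{equation}

To see this, write $(H\one)_i=H_{ii}+\<A_{i,-},v\>$, where $v=n^{-1}\Sigma_-\sum_{j\ne i}A_{j,-}$ is independent of $A_i$. In $L^4$ we have $H_{ii}=O(\|\Sigma_-\|_F/n)=O(\varrho/\sqrt n)$ and $|v|=O(|\Sigma_-w_-|+\|\Sigma_-\|_F/\sqrt n)=O(\varrho)$. So $\E(H\one)_i^4=O(\varrho^4)$, which gives the first two claims.

In the third claim, the diagonal of $H$ contributes $O_P(\varrho/\sqrt n)$. The rest is $n^{-2}\sum_{i\ne j}X_{ij}$, where $X_{ij}=A_{i,+}\<A_{i,-},\Sigma_-A_{j,-}\>$. Since $\E A_iA_i^\top=I$, we have $\E[X_{ij}\mid A_j]=0$. Hence $\E\<X_{ij},X_{i'j'}\>$ vanishes unless $i'=i$ or $(i',j')=(j,i)$. If $i'=i$ and $j'\ne j$, it equals $d\mu^2|\Sigma_-w_-|^2$. In the remaining cases, which number at most $2n^2$, it is at most $d\tr\Sigma_-^2$. The second moment of the normalized sum is therefore $O(d\varrho^2/n)$. This proves \eqref{eq:H}.

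\paragraph{Solving the interpolation problem.}
Let $\alpha=(A\Sigma A^\top/n)^{-1}\one$ and $\beta=\Sigma A^\top\alpha/n$, so that $A\beta=\one$. Then $\Gamma\alpha=\one-A_+\beta_+$, and hence
\[
\big(\Sigma_+^{-1}+A_+^\top\Gamma^{-1}A_+/n\big)\beta_+=A_+^\top\Gamma^{-1}\one/n .
\]
In Euclidean norm, $\Gamma^{-1}\one=\omega^{-1}\one-\omega^{-2}H\one+o_P(\sqrt n\varrho)$. By \eqref{eq:H}, the right side above is $\omega^{-1}\bar A_++o_P(\varrho)$. The matrix on the left is $S_+^{-1}+o_P(1)$, so its inverse is $(I+o_P(1))S_+$. Thus $\beta_+=S_+\bar A_++o_P(\varrho)$. It follows that
\[
\alpha=\omega^{-1}\one-\omega^{-2}H\one-\omega^{-1}A_+\beta_++o_P(\sqrt n\varrho).
\]
Here $\|A_+\beta_+\|_\infty=O_P(\sqrt{d+\log n}\,\varrho)$ and $\sqrt n\varrho=O(1)$. So all entries of $\alpha$ are positive with probability tending to one. On that event, $(\beta,\alpha)$ satisfies the KKT conditions for minimizing $N^2$ subject to $A\beta\ge\one$.

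Finally, $|\alpha-\omega^{-1}\one|=O_P(\sqrt n\varrho)$. Hence
\[
\beta_-=\omega^{-1}\Sigma_-\bar A_-+o_P(\varrho)=S_-\bar A_-+o_P(\varrho),
\]
which completes the proof.\qed

\section{Proof of Theorem~\ref{thm:benign}}\label{app:benign}

In this appendix, constants may depend on $f$.

\paragraph{From the error to the angle.}
A classifier at angle $\phi$ disagrees with the Bayes rule on a double wedge of opening $\phi$. Integrate $|2f-1|$ over this wedge in polar coordinates. With $R$ the length of a standard Gaussian vector in $\R^2$, we get
\begin{equation}\label{eq:excess}
\Err(\phi)-\Bayes=\frac1\pi\int_0^\phi\E\big[f(R\sin v)-f(-R\sin v)\big]\,dv .
\end{equation}
This is strictly increasing in $\phi$. Since $\E R=\sqrt{\pi/2}$, dominated convergence shows that it is asymptotic to $f'(0)\phi^2/\sqrt{2\pi}$ as $\phi\to0$. In particular, $\Err_n\to\Bayes$ if and only if $\hat\phi\to0$.

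Condition $(i)$ implies $p/n\to\infty$, by \eqref{eq:nec}. So does condition $(ii)$, because $\cE_n\ge n/p$. We may thus assume $p/n\to\infty$. The data are then separable with probability tending to one, and Theorem~\ref{thm:law} applies.

\paragraph{The coefficient $a$ is of order one.}
The function $\Theta(x)=\E[T(k-xT-c_2Z)_+]$ is nonincreasing and $1$-Lipschitz. It satisfies
\[
\Theta(0)=\mu\,\E(k-c_2Z)_+\gtrsim k+c_2,\qquad \Theta(c_1)=q(a-c_1).
\]
By \eqref{eq:fp2}, $c_1=a\<w,Sw\>$, where $0<\<w,Sw\><1$. If $a\le0$, then $c_1\le0$ and $\Theta(c_1)\le0<\Theta(0)$, which contradicts monotonicity. Thus $0<c_1<a$ and $\Theta(c_1)>0$. It follows that $a\ge c_1+\Theta(c_1)\ge\Theta(0)$. Hence $a\gtrsim k+c_1+c_2\ge1$.

Now \eqref{eq:fp2} gives $\phi_*<\pi/2$ and
\begin{equation}\label{eq:tan}
\tan^2\phi_*=\frac{|Sw|^2-\<w,Sw\>^2+(B/a)^2\tr S^2/n}{\<w,Sw\>^2}\asymp\cE(\tau).
\end{equation}

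\paragraph{Consistency is equivalent to $\phi_*\to0$.}
Since $a\asymp1$, we have $\mathrm{Var}\,\tilde c_1=b^2|Sw|^2\lesssim\varrho^2/n$. Hence
\[
\tilde c_1=c_1+o_P(\varrho),\qquad \E\tilde c_2^2=c_2^2-o(\varrho^2).
\]
If $\phi_*\to0$, Markov's inequality gives $\phi(\beta^g)\to0$ in probability. Otherwise $c_2/\varrho$ is bounded below along a subsequence. As $\tilde c_2$ is the norm of a Gaussian vector, $\E\tilde c_2^4\le3(\E\tilde c_2^2)^2$. By the Paley--Zygmund inequality, $\tilde c_2\ge c_2/2$ with probability bounded below along that subsequence. So $\phi(\beta^g)$ does not tend to zero in probability. By Theorem~\ref{thm:law} and \eqref{eq:tan}, condition $(i)$ is equivalent to $\cE(\tau)\to0$.

\paragraph{Replacing $\tau$ by $\lambda_*$.}
Since $\tr S=nq\le n$, we have $\tau\ge\lambda_*$. Suppose that $\cE(\tau)\to0$ or $\cE(\lambda_*)\to0$. In either case $\tr S^2=o(n)$.

For $x\ge1$, replacing $\tau$ by $\tau/x$ maps each eigenvalue $s$ of $S$ to
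\[
h_x(s)=\frac{xs}{1+(x-1)s}\ge xs-x^2s^2 .
\]
For $x=2/q$, the new trace is at least $2n-o(n)>n$. Therefore $1\le\tau/\lambda_*\le2/q\lesssim1$ for large $n$. Now $h_x(0)=0$ and $1/x\le h_x'\le x$ on $[0,1]$, while
\[
\sum_jw_j^2(s_j-\bar s)^2=\frac12\sum_{i,j}w_i^2w_j^2(s_i-s_j)^2 .
\]
So $\bar s$ and both sums in the braces of \eqref{eq:E} change by bounded factors between $\tau$ and $\lambda_*$. Hence $\cE(\tau)\asymp\cE_n$. This proves $(a)$, and shows that $\phi_*^2\asymp\cE_n$ when $\cE_n\to0$.

\paragraph{Proof of $(b)$.}
Here $\phi_*\to0$. If $k\to0$ along a subsequence, then $z_*\to(0,1,0)$ and
\[
\Theta(c_1)\to-\E[T^2\one_{T<0}]<0,
\]
which contradicts $\Theta(c_1)>0$. So $k$ is bounded away from zero.

Moreover, $c_2^2=c_1^2\tan^2\phi_*\asymp\bar s_n^2\cE_n$, so $\sqrt n\,c_2\to\infty$. By Theorem~\ref{thm:main}$(c)$ and \eqref{eq:angle},
\[
|\hat\phi-\phi_*|=O_P\Big(\frac1{\varrho\sqrt n}\Big)=o_P(c_2/\varrho)=o_P(\phi_*).
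\]
The claim follows from the expansion of \eqref{eq:excess}.\qed

\end{document}
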